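\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\newcommand{\Pf}{\noindent{\bf Proof}:\quad}
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\const}{(\mathrm{const})}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\syst}{syst}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\genus}{genus}

\begin{document}

\title{A Short Proof of the Brooks--Makover Theorem\\ on Random Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper is concerned with one question: How little is needed to prove
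that a random compact Riemann surface has a spectral gap, no very short
geodesics, and a small diameter?

Our surfaces are oriented and, when their Euler characteristic is
negative, carry their complete conformal metric of curvature $-1$.

The model is that of Brooks and Makover \cite{BM}. One starts from a
$3$-regular graph $\Gamma$ on $2n$ vertices and an orientation $\calO$,
that is, a cyclic order of the three half-edges at each vertex. Gluing
$2n$ ideal triangles in this pattern gives a surface $S^O(\Gamma,\calO)$
with cusps, and filling in the cusps conformally gives a compact surface
$S^C(\Gamma,\calO)$. We write $\Prob_n$ for probability when $\Gamma$ is
drawn from the pairing model of Bollob\'as. These constructions are
recalled in \S 2 and \S 3. Our estimates hold for all orientations of
$\Gamma$ at once, so it does not matter how $\calO$ is drawn.

We will prove both main theorems of \cite{BM}. For the first, a surface is
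said to have {\em cusps of length $\ge L$} if its cusps have pairwise
disjoint embedded neighborhoods, each bounded by a closed horocycle of
length at least $L$.

\begin{Th}[\cite{BM}]\label{cusps}
For every $L>0$, as $n\to\infty$,
$$\Prob_n[\,S^O(\Gamma,\calO)\ \text{has cusps of length}\ \ge L\,]\to 1.$$
\end{Th}

For the second, let $\lambda_1(S)$ be the first positive eigenvalue of a
compact surface $S$, let $\syst(S)$ be the length of its shortest closed
geodesic, and let
$$h(S)=\inf_C\frac{\length(C)}{\min[\area(A),\area(B)]}$$
be its Cheeger constant. The infimum is over piecewise smooth curves $C$,
connected or not, which cut $S$ into two sets $A$ and $B$.

\begin{Th}[\cite{BM}]\label{typical}
There are positive constants $C_1,\ldots,C_4$ such that, with probability
tending to $1$ as $n\to\infty$, the surface $S^C=S^C(\Gamma,\calO)$ is
connected, has genus at least $2$, and satisfies:
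\begin{description}
\item{(a)} $\lambda_1(S^C)\ge C_1$;
\item{(b)} $h(S^C)\ge C_2$;
\item{(c)} $\syst(S^C)\ge C_3$;
\item{(d)} $\diam(S^C)\le C_4\log(\genus(S^C))$.
\end{description}
\end{Th}

In both theorems, the probability of failure will be seen to be $O(1/n)$.

In \cite{BM}, Theorem \ref{cusps} is derived from the Poisson law for short
cycles in $\Gamma$, and Theorem \ref{typical} is derived from Theorem
\ref{cusps}. The link is the comparison theorem of Brooks \cite{PS}. When
the cusps are large, he constructs an interpolating metric of nearly
constant curvature, deduces that the metrics of $S^O$ and $S^C$ are close
away from the cusps, and then transfers the Cheeger constant and the
systole from one surface to the other. The bound on the Cheeger constant of
$S^O$ comes from \cite{Bol2}, \cite{SGTC}, and \cite{VD}.

More recently, Shen and Wu \cite{SW} observed that, by the Schwarz Lemma
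alone, filling in cusps cannot decrease the spectral gap. Combined with
Buser's inequality \cite{Bu1}, this frees (a) and (b) from the large cusps
condition. Part (c) is different. The Schwarz Lemma says that curves get
shorter when cusps are filled in, and (c) requires that they not get too
short. The proofs of (c) known to us all pass through large cusps and
\cite{PS}.

The new step here is Theorem \ref{systole}, which shows that the spectral
gap of $S^O$ also controls the systole of $S^C$. A short geodesic of $S^C$
lies in a conformally long cylinder. Measured in $S^O$, the circles of this
cylinder have length at least $1$, because traces in $PSL(2,\Z)$ are
integers. One period of a sine wave along the cylinder then has small
Rayleigh quotient on $S^O$.

As a result, Theorem \ref{typical} needs neither the comparison theorem nor
Theorem \ref{cusps}. Its conclusions hold for {\em every} expander graph
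with an orientation of genus at least $2$ (Theorem \ref{determ}). The
Poisson law is not needed either. All the probability in both theorems
comes from one first-moment estimate, Lemma \ref{count}.

The remaining steps are known in substance. We credit them where they
occur, and give short proofs so that the argument is complete. Beyond basic
hyperbolic geometry, we quote only the Schwarz Lemma, the collar theorem,
Hardy's inequality, the Poincar\'e inequality on one fixed compact domain,
and Cheeger's inequality for graphs.

We make no attempt to find good constants. Sharp asymptotic results, which
take much more work, are in \cite{SW} for the first eigenvalue, \cite{Pe}
for the systole, and \cite{BCP} for the diameter. Below, $\const$ stands
for a positive absolute constant which may change from line to line.

\section{Filling in the Cusps}

In this section, we bound the four quantities of Theorem \ref{typical} in
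terms of the spectral gap of the open surface.

For a bounded function $f$ on a surface or domain $S$ of finite area, set
$$\Var_S(f)=\min_{c\in\R}\int_S(f-c)^2\,dA,\qquad
D_S(f)=\int_S|\nabla f|^2\,dA,$$
the latter when $f$ is locally Lipschitz. The minimum is attained at the
mean of $f$, and $D_S(f)$ depends only on the conformal structure.

\begin{Def}
The spectral gap $\lambda(S)$ is the largest number $\lambda$ such that
$\lambda\Var_S(f)\le D_S(f)$ for all bounded, locally Lipschitz $f$.
\end{Def}

For a closed connected surface, $\lambda(S)=\lambda_1(S)$.

Let $S^O$ be a connected finite-area hyperbolic surface of genus at least
$2$, and $S^C$ its conformal compactification. Thus $S^O$ is $S^C$ with
finitely many points removed, and each has its own hyperbolic metric.

\begin{Th}[{\cite[Proposition 2.1]{SW}}]\label{gap}
$\lambda_1(S^C)\ge\lambda(S^O)$.
\end{Th}

\Pf By the Schwarz Lemma, a holomorphic map of hyperbolic surfaces does not
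increase lengths. Applied to the inclusion $S^O\to S^C$, this gives
$dA_C\le dA_O$. Hence, for $f$ Lipschitz on $S^C$,
$$\lambda(S^O)\Var_{S^C}(f)\le\lambda(S^O)\Var_{S^O}(f)\le D_{S^O}(f)
=D_{S^C}(f).$$
\epf

\begin{Th}\label{systole}
If every closed geodesic of $S^O$ has length at least $1$, then
$$\syst(S^C)\ge\min\Big(1,\ \tfrac14\sqrt{\lambda(S^O)}\Big).$$
\end{Th}

\Pf Suppose that $\ell=\syst(S^C)\le1$. A shortest closed geodesic of $S^C$
is simple. By the collar theorem \cite[Theorem 4.1.1]{Bu2}, it has a
neighborhood isometric to $[-w,w]\times\R/\Z$ with the metric
$$d\rho^2+\ell^2\cosh^2\!\rho\;d\theta^2,\qquad\text{where }\
\sinh w=\frac1{\sinh(\ell/2)}>1.$$
In the coordinate $t=\ell^{-1}\arctan(\sinh\rho)$, this metric is conformal
to $dt^2+d\theta^2$. So $S^C$ contains a conformal copy of the flat
cylinder
$$Z=[-b,b]\times\R/\Z,\qquad b=\frac{\pi}{4\ell}.$$

Write the metric of $S^O$ on $Z\cap S^O$ as $\varphi^2(dt^2+d\theta^2)$.
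For all but finitely many $t$, the circle $\{t\}\times\R/\Z$ lies in $S^O$.
It is not contractible in $S^C$, so in $S^O$ it is neither contractible nor
homotopic into a cusp. It is therefore homotopic to a closed geodesic of
$S^O$, and has length at least $1$ there. By Cauchy--Schwarz,
$$\int_0^1\varphi(t,\theta)^2\,d\theta\ge
\Big(\int_0^1\varphi(t,\theta)\,d\theta\Big)^2\ge1.$$

Let $f=\sin(\pi t/b)$ on $Z$ and $f=0$ elsewhere. Then
$D_{S^O}(f)=\pi^2/b$, while for every constant $c$,
$$\int_{S^O}(f-c)^2\,dA_O\ge\int_{-b}^b\big(\sin(\pi t/b)-c\big)^2dt\ge b.$$
Thus $\lambda(S^O)\le\pi^2/b^2=16\ell^2$.
\epf

The Cheeger constant and the diameter are handled by two standard facts
about a closed connected hyperbolic surface $S$. The first is a form of
Buser's inequality. We prove it by smoothing an indicator function, as
Ledoux \cite{Le} does with the heat kernel.

\begin{Lm}[\cite{Bu1}]\label{buser}
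$h(S)\ge\const\min(1,\lambda_1(S))$.
\end{Lm}

\Pf Let $C$ cut $S$ into $A$ and $B$, with $\area(A)\le\area(B)$. Let
$\alpha(x)\le2\pi$ be the measure of the set of directions at $x$ in which
the geodesic segment of length $1$ meets $C$. These unit vectors are
obtained by flowing the unit vectors based on $C$ backwards for time at
most $1$. Since the geodesic flow preserves Liouville measure, their
measure is at most the total flux across $C$:
$$\int_S\alpha\,dA\le\int_C\int_0^{2\pi}|\sin\theta|\,d\theta\,ds
=4\length(C).$$

Fix once and for all a smooth kernel $\kappa(x,y)$ on $\HH^2$ which depends
only on $d(x,y)$, vanishes for $d(x,y)\ge1$, and has integral $1$ in $y$.
Let $u$ be the indicator function of $A$, lifted to $\HH^2$. Then
$f(x)=\int\kappa(x,y)u(y)\,dA(y)$ descends to a smooth function on $S$, and
\begin{align*}
f(x)-u(x)&=\int\kappa(x,y)\,[u(y)-u(x)]\,dA(y),\\
\nabla f(x)&=\int\nabla_x\kappa(x,y)\,[u(y)-u(x)]\,dA(y).
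\end{align*}
In the unit ball about $x$, the bracket vanishes outside a set of area at
most $(\cosh1-1)\alpha(x)$. As $\alpha$ is bounded, both $(f-u)^2$ and
$|\nabla f|^2$ are at most $\const\,\alpha$. Therefore
\begin{align*}
\tfrac12\area(A)\le\Var_S(u)&\le2\Var_S(f)+2\int_S(f-u)^2\,dA\\
&\le\const\Big(\frac1{\lambda_1(S)}+1\Big)\length(C).
\end{align*}
\epf

The second is the ball-growth estimate which is also used in \cite{BM}.

\begin{Lm}\label{diameter}
If $S$ has genus $g$ and $0<s\le\min(1,\syst(S))$, then
$$\diam(S)\le s+\frac2{h(S)}\log\frac{8(g-1)}{s^2}.$$
\end{Lm}

\Pf Let $V(r)$ be the area of the ball of radius $r$ about a given point.
The open ball of radius $s/2$ is embedded, so $V(s/2)\ge\pi s^2/4$. For
almost every $r$, $V'(r)$ is the length of the boundary of the ball. Hence
$V'\ge h(S)V$ as long as $V\le\frac12\area(S)=2\pi(g-1)$. It follows that
any ball of radius greater than
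$\frac s2+h(S)^{-1}\log\big(8(g-1)/s^2\big)$ covers more than half of $S$,
and any two such balls meet.
\epf

\section{Graphs and Ideal Triangles}

In this section, we recall the construction of $S^O(\Gamma,\calO)$ from
\cite{BM} and bound its spectral gap in terms of $\Gamma$. Loops and
multiple edges are allowed.

Let $T$ be the ideal triangle with vertices $0,1,\infty$, and mark the
points $i$, $i+1$, $(i+1)/2$ on its sides. Take a copy $T_v$ for each
vertex $v$, and match its sides with the half-edges at $v$ in the cyclic
order $\calO$. For each edge, glue the two corresponding sides so that the
marked points coincide and the orientations of the triangles agree. The
result is the complete surface $S^O(\Gamma,\calO)$. Joining the center of
each triangle to its marked points embeds $\Gamma$ as a deformation
retract.

Suppose that $\Gamma$ is connected. We use two features of the
construction.

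First, the triangles lift to the Farey tessellation of $\HH^2$, whose group
of orientation-preserving symmetries is $PSL(2,\Z)$. So
$S^O(\Gamma,\calO)=\HH^2/G$ for a torsion-free subgroup $G$ of finite index
in $PSL(2,\Z)$, and $\Gamma$ lifts to the tree dual to the tessellation. A
hyperbolic element of $G$ has trace at least $3$ in absolute value. Hence
every closed geodesic $\gamma$ of $S^O(\Gamma,\calO)$ satisfies
\begin{equation}\label{trace}
\length(\gamma)\ge2\cosh^{-1}(3/2)>1.
\end{equation}

Second, the cusps correspond to the {\em left-hand-turn paths}, the closed
paths in $\Gamma$ which turn left at every vertex. Together these paths
visit each vertex $v$ three times, once for each corner of $T_v$, so their
lengths add up to $6n$. If there are $l$ of them, then $S^C(\Gamma,\calO)$
has Euler characteristic $l-3n+2n$, and so
\begin{equation}\label{genus}
\genus(S^C(\Gamma,\calO))=1+\frac{n-l}2.
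\end{equation}

Let $h(\Gamma)$ be the minimum of $\#(\partial U)/\#(U)$ over sets $U$ of
vertices with $1\le\#(U)\le n$, where $\partial U$ is the set of edges with
exactly one end in $U$. Then $h(\Gamma)\le3$, and $h(\Gamma)>0$ exactly
when $\Gamma$ is connected. Cheeger's inequality for $3$-regular graphs
(\cite{Do}; see also \cite[\S4.5]{HLW}) states that, for any numbers $m_v$
with average $\bar m$,
\begin{equation}\label{discrete}
\sum_{\text{edges }vv'}(m_v-m_{v'})^2\ge\frac{h(\Gamma)^2}6
\sum_v(m_v-\bar m)^2.
\end{equation}

The next theorem is a version of the principle, developed in \cite{SGTC}
and \cite{VD}, that a covering has a spectral gap when its graph is an
expander. We prove it by the usual device of averaging over tiles (compare
\cite{Ma}).

\begin{Th}\label{open}
$\lambda(S^O(\Gamma,\calO))\ge\const\,h(\Gamma)^2$.
\end{Th}

\Pf Let $Q$ be the ideal quadrilateral with vertices $-1,0,1,\infty$, which
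consists of two copies of $T$ glued as above. We first check that
$\lambda(Q)>0$.

Fix $a>0$ so that the four vertices of $Q$ have disjoint neighborhoods
isometric to $E=\{0\le x\le1,\ y\ge a\}$. Removing the part $y>a+1$ of each
leaves a compact connected Lipschitz domain $Q_0$. Given $f$, subtract a
constant so that $f$ has mean zero on $Q_0$. The Poincar\'e inequality on
$Q_0$ then gives $\int_{Q_0}f^2\,dA\le\const D_Q(f)$. In each end we use
Hardy's inequality,
$$\int_a^\infty\frac{u(y)^2}{y^2}\,dy\le4\int_a^\infty u'(y)^2\,dy
\qquad(u\text{ locally Lipschitz},\ u(a)=0).$$
Taking $u(y)=\min(y-a,1)f(x,y)$ and integrating in $x$, we get
$$\int_{E\cap\{y\ge a+1\}}f^2\,dA\le8D_Q(f)+8(a+1)^2\int_{Q_0}f^2\,dA.$$
Thus $\int_Qf^2\,dA\le\const D_Q(f)$, as required.

Now let $f$ be bounded and locally Lipschitz on $S^O=S^O(\Gamma,\calO)$.
Let $m_v$ be its mean on $T_v$, and $\sigma_v=\Var_{T_v}(f)$. Each triangle
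has area $\pi$, so
$$\Var_{S^O}(f)=\sum_v\sigma_v+\pi\sum_v(m_v-\bar m)^2.$$
Each edge $vv'$, loops included, gives a local isometry $Q\to S^O$ sending
the two halves of $Q$ to $T_v$ and $T_{v'}$. Pulling $f$ back to $Q$, we
find
$$\sigma_v+\sigma_{v'}+\frac\pi2(m_v-m_{v'})^2=\Var_Q(f)\le
\frac{D_{T_v}(f)+D_{T_{v'}}(f)}{\lambda(Q)}.$$
Summing over the edges counts each triangle three times. With
(\ref{discrete}), this yields
$$\frac{h(\Gamma)^2}{12}\Var_{S^O}(f)\le
3\sum_v\sigma_v+\frac\pi2\sum_{vv'}(m_v-m_{v'})^2\le
\frac3{\lambda(Q)}D_{S^O}(f).$$
\epf

We can now state Theorem \ref{typical} in a form with no probability in it.

\begin{Th}\label{determ}
For each $\delta>0$ there are positive constants $C_1,\ldots,C_4$ with the
following property. If $h(\Gamma)\ge\delta$ and $S^C(\Gamma,\calO)$ has
genus at least $2$, then $S^C(\Gamma,\calO)$ satisfies (a)--(d) of Theorem
\ref{typical}.
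\end{Th}

\Pf Theorem \ref{open} gives $\lambda(S^O(\Gamma,\calO))\ge\const\,\delta^2$.
Theorem \ref{gap} then gives (a), and Lemma \ref{buser} gives (b). In view
of (\ref{trace}), Theorem \ref{systole} gives (c). Finally, (b), (c), and
Lemma \ref{diameter} give (d), the additive constant being absorbed because
$\log(\genus)\ge\log2$.
\epf

\section{Counting in the Bollob\'as Model}

In this section, we show that a random graph meets the hypotheses of
Theorem \ref{determ}.

In the model of \cite{Bol1}, each of $2n$ vertices is given three
half-edges, and the edges are formed by a uniformly random pairing of the
$6n$ half-edges. A set of vertices {\em spans} the edges having both ends
in it. Let $X_{k,j}$ be the number of sets of $k$ vertices which span at
least $k+j$ edges. Such a set has only $3k$ half-edges, so $X_{k,j}=0$ if
$2j>k$.

\begin{Lm}\label{count}
For $1\le k\le2n$ and $0\le2j\le k$,
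$$\E[X_{k,j}]\le\binom{3k}{k-2j}\Big/\binom nj.$$
\end{Lm}

\Pf Put $m=k+j$. A given set of $2m$ half-edges is paired within itself
with probability
$$\prod_{i=0}^{m-1}\frac{2m-2i-1}{6n-2i-1}\le
\prod_{i=0}^{m-1}\frac{m-i}{3n-i}=\binom{3n}m^{-1}.$$
There are $\binom{2n}k$ ways to choose $k$ vertices, and
$\binom{3k}{2m}=\binom{3k}{k-2j}$ ways to choose $2m$ of their half-edges.
It remains to note that $\binom{3n}{k+j}\ge\binom{2n}k\binom nj$.
\epf

Part (a) of the next theorem is due to Bollob\'as \cite{Bol2}, who obtains
the constant $2/11$ by a finer first-moment calculation. A linear lower
bound on the genus, as in (b), is deduced in \cite{BM} from large cusps.

\begin{Th}\label{random}
With probability $1-O(1/n)$:
\begin{description}
\item{(a)} $h(\Gamma)\ge1/20$, and in particular $\Gamma$ is connected;
\item{(b)} $\genus(S^C(\Gamma,\calO))\ge1+n/28$ for every orientation
$\calO$.
\end{description}
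\end{Th}

\Pf (a) If $\#(U)=k\le n$ and $\#(\partial U)<k/20$, then $U$ spans
$\frac12(3k-\#(\partial U))\ge k+j$ edges, where $j=\lceil19k/40\rceil$. We
need only consider those $k$ with $2j\le k$. Since $k-2j\le k/20$, the
binomial theorem gives
$$\binom{3k}{k-2j}\le60^{k-2j}\Big(1+\frac1{60}\Big)^{3k}\le(60e)^{k/20}.$$
Since $n/j\ge2n/k\ge2$, we also have
$$\binom nj\ge\Big(\frac nj\Big)^j\ge\frac nk\,2^j\ge\frac nk\,512^{k/20}.$$
As $60e<512/3$, Lemma \ref{count} shows that
$$\Prob_n[\,h(\Gamma)<1/20\,]\le\frac1n\sum_{k\ge1}k\,3^{-k/20}=O(1/n).$$

(b) At most $6n/7$ left-hand-turn paths have length $7$ or more. A shorter
one visits $k\le6$ vertices. It is closed and never backtracks, so the
connected subgraph it traces is not a tree, and these vertices span at
least $k$ edges. At most three left-hand-turn paths pass through any
vertex. Thus, whatever the orientation,
$$l\le\frac{6n}7+3\sum_{k=1}^6X_{k,0}.$$
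By Lemma \ref{count}, the last term has bounded expectation. By Markov's
inequality, it exceeds $n/14$ with probability $O(1/n)$. Otherwise
$l\le13n/14$, and when $\Gamma$ is connected, (\ref{genus}) gives (b).
\epf

The genus is an integer, so (b) forces it to be at least $2$. Theorem
\ref{typical} now follows from Theorem \ref{determ} with $\delta=1/20$.

\section{The Size of the Cusps}

In this section, we prove Theorem \ref{cusps}, which has not been used so
far. As in \cite{BM}, the point is that the theorem can fail only if
$\Gamma$ has two short cycles near each other. Instead of enlarging some
horocycles and shrinking their neighbors, we give all of them length
exactly $L$ from the start.

\medskip
\noindent{\bf Theorem \ref{cusps}A} {\it Fix $L>0$. With probability
$1-O(1/n)$, the implied constant depending on $L$, the surface
$S^O(\Gamma,\calO)$ has cusps of length $\ge L$ for every orientation
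$\calO$.}
\medskip

\Pf By Theorem \ref{random}(a), we may assume that $\Gamma$ is connected.
Take any $\calO$, and write $S^O(\Gamma,\calO)=\HH^2/G$ as in \S 2.

For $\xi\in\Q\cup\{\infty\}$, choose $M\in PSL(2,\Z)$ with $M(\infty)=\xi$.
The stabilizer of $\xi$ in $G$ is generated by
$$P_\xi=M\begin{pmatrix}1&w_\xi\\0&1\end{pmatrix}M^{-1}$$
for an integer $w_\xi\ge1$. Let $H_\xi$ be the horoball
$M(\{\Im z\ge w_\xi/L\})$. Neither $P_\xi$ nor $H_\xi$ depends on the
choice of $M$. The group $G$ permutes these horoballs, and
$H_\xi/\langle P_\xi\rangle$ is bounded by a horocycle of length $L$. So if
the $H_\xi$ are pairwise disjoint, the surface has cusps of length $\ge L$.

Suppose instead that $H_\xi$ meets $H_\eta$, with $\xi\ne\eta$. After
conjugating $G$ in $PSL(2,\Z)$, we may take $\xi=\infty$ and $\eta=p/q$ in
lowest terms, with $0\le p<q$. Then $H_\eta$ is a Euclidean disk of
diameter $L/(w_\eta q^2)$ tangent to the real axis. It reaches the height
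$w_\xi/L$, and so
$$w_\xi\,w_\eta\,q^2\le L^2.$$
This confines $(w_\xi,w_\eta,p,q)$, and hence $(P_\xi,P_\eta)$, to a finite
list depending only on $L$. Consequently there is an $R=R(L)$ such that
$P_\xi$ and $P_\eta$ each move the center $v_0$ of $T$ a distance at most
$R$ in the dual tree.

The paths in the tree from $v_0$ to $P_\xi v_0$ and to $P_\eta v_0$ project
to two closed paths in $\Gamma$ with a common base point. Their union is a
connected subgraph with $k\le2R$ vertices. Its fundamental group is not
abelian, because parabolic elements with different fixed points do not
commute. It therefore has more edges than vertices, so that $X_{k,1}\ge1$.

This last condition does not involve $\calO$. By Lemma \ref{count}, the
probability that it holds for some $k\le2R$ is at most
$$\frac1n\sum_{k=2}^{2R}\binom{3k}{k-2}=O(1/n).$$
\epf

\begin{thebibliography}{SGTC}

\bibitem[Bol1]{Bol1} B. Bollob\'as, {\em A probabilistic proof of an
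asymptotic formula for the number of labelled regular graphs}, European J.
Combin. 1 (1980), 311--316.

\bibitem[Bol2]{Bol2} B. Bollob\'as, {\em The isoperimetric number of random
regular graphs}, European J. Combin. 9 (1988), 241--244.

\bibitem[SGTC]{SGTC} R. Brooks, {\em The spectral geometry of a tower of
coverings}, J. Differential Geom. 23 (1986), 97--107.

\bibitem[VD]{VD} R. Brooks, {\em Some remarks on volume and diameter of
Riemannian manifolds}, J. Differential Geom. 27 (1988), 81--86.

\bibitem[PS]{PS} R. Brooks, {\em Platonic surfaces}, Comment. Math. Helv.
74 (1999), 156--170.

\bibitem[BM]{BM} R. Brooks and E. Makover, {\em Random construction of
Riemann surfaces}, J. Differential Geom. 68 (2004), 121--157;
arXiv:math/0106251.

\bibitem[BCP]{BCP} T. Budzinski, N. Curien, and B. Petri, {\em The diameter
of random Belyi surfaces}, arXiv:1910.11809.

\bibitem[Bu1]{Bu1} P. Buser, {\em A note on the isoperimetric constant},
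Ann. Sci. \'Ecole Norm. Sup. (4) 15 (1982), 213--230.

\bibitem[Bu2]{Bu2} P. Buser, {\em Geometry and Spectra of Compact Riemann
Surfaces}, Progress in Mathematics 106, Birkh\"auser, 1992.

\bibitem[Do]{Do} J. Dodziuk, {\em Difference equations, isoperimetric
inequality and transience of certain random walks}, Trans. Amer. Math. Soc.
284 (1984), 787--794.

\bibitem[HLW]{HLW} S. Hoory, N. Linial, and A. Wigderson, {\em Expander
graphs and their applications}, Bull. Amer. Math. Soc. 43 (2006), 439--561.

\bibitem[Le]{Le} M. Ledoux, {\em A simple analytic proof of an inequality
by P. Buser}, Proc. Amer. Math. Soc. 121 (1994), 951--959.

\bibitem[Ma]{Ma} T. Mantuano, {\em Discretization of compact Riemannian
manifolds applied to the spectrum of Laplacian}, Ann. Global Anal. Geom. 27
(2005), 33--46.

\bibitem[Pe]{Pe} B. Petri, {\em Random regular graphs and the systole of a
random surface}, arXiv:1311.5140.

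\bibitem[SW]{SW} Y. Shen and Y. Wu, {\em Nearly optimal spectral gaps for
random Belyi surfaces}, arXiv:2511.02517.

\end{thebibliography}

\end{document}
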